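\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hr}{\hat\rho}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
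{\Large\bf A short proof of the second quantization\\[1mm]
of the elliptic Calogero-Sutherland model}
\end{center}

\begin{abstract}
Langmann showed that a cubic boson Hamiltonian acts on products of finite
temperature anyons as the elliptic Calogero-Sutherland operator. We give a
short proof of this theorem, with exact correction terms and for general
representations. The commutator with an anyon is a difference of two
cubes, and one translation of the variables removes the temperature from
it. What remains is to square a geometric series. The same difference of
cubes gives the identity for anyon correlation functions on which
Langmann's solution of the model is based.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple and self-contained proof of
the main results of Ref.~\cite{L}, which are Propositions~2 and~3 there.
We first recall these results and then explain the simplification.

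\medskip
\noindent{\bf Background:}
The elliptic Calogero-Sutherland (eCS) operator is
\begin{equation}\label{eCS}
H_N=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+2\lambda(\lambda-1)\sum_{j<k}V(x_j-x_k),\qquad V=-(\log\theta)'',
\end{equation}
where $\lambda>0$ and
\[
\theta(r)=\sin(r/2)\prod_{m\ge1}(1-2q^{2m}\cos r+q^{4m}),
\qquad q=\ee{-\beta/2}.
\]
Langmann \cite{L0,L} constructed anyons $\phi(x)$ at temperature
$1/\beta$, acting on a Fock space with vacuum $\Omega$, and a Hamiltonian
$\cH$ which does not depend on $N$. Up to regularization, the products
$\Phi(\vx)=\phi(x_1)\cdots\phi(x_N)$ satisfy
\[
[\cH,\Phi(\vx)]\Omega=H_N\Phi(\vx)\Omega,\qquad
\pr{\Omega}{[\cH,\Phi(\vx)^*\Phi(\vy)]\Omega}=0 .
\]
It follows that $H_N(\vx)-H_N(\vy)$ annihilates the correlation function
$\pr{\Omega}{\Phi(\vx)^*\Phi(\vy)\Omega}$.

The case $q=0$ is older \cite{AMOS,I,CL}. Berntson, Langmann and Lenells
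\cite{BLL}, building on \cite{L}, extended the elliptic result to four
kinds of particles. The identity for the unregularized correlation
function also has direct proofs from functional equations of elliptic
functions \cite{L2,L3,L4}. Those proofs do not give the relations in Fock
space, which are our main subject.

The proof in \cite{L} rests on three separate computations (Lemmas~2--4
and Appendix~C there). The longest finds the commutator of the cubic part
of $\cH$ with one anyon. It expands squares and cubes of the thermal
propagator in derivatives of regularized delta functions, integrates the
resulting terms and removes a second cut-off. The other two are an
anticommutator formula for the quadratic part of $\cH$, and an expansion
of $\cH\Omega$ in two families of oscillators.

\medskip
\noindent{\bf Summary of results:}
Section~2 defines the anyons and records one rule (Lemma~\ref{shift}):
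multiplying a normal ordered polynomial by anyons translates its
variables. Section~3 proves the second quantization
(Proposition~\ref{main}). By the rule, the commutator of the cubic part
with an anyon is a difference of two cubes. The key observation is that
\emph{the thermal part of the translation is the same in both cubes}.
After absorbing it in the variables, we only need the identity
\begin{equation}\label{square}
\Bigl(\frac12+\sum_{n\ge1}z^n\Bigr)^2=\frac14+\sum_{n\ge1}nz^n .
\end{equation}
This produces the differential operator, the constant in $\cH$ and the
correction term together, without delta functions, integrations or a
second cut-off. The anticommutator formula is not needed, and the constant
term of the same difference of cubes replaces the expansion of
$\cH\Omega$.

Section~4 deduces the identity for the correlation function
(Proposition~\ref{kernel}), and Section~5 its Fourier transform.
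Appendix~A identifies the potential. Appendix~B proves that the correction
terms vanish in the limit, which is asserted in \cite{L} without an
estimate. The formulas printed there for these terms contain slips, which
we repair in Remarks~\ref{slip1} and~\ref{slip2}.

The model, the Hamiltonian, the reduction of $N$ anyons to one, and the
deduction of Proposition~\ref{kernel} from Proposition~\ref{main} are
taken from \cite{CL,L}. Lemma~\ref{shift} is a form of Wick's theorem.
Computing with commuting variables on coherent states is familiar from
collective field theory \cite{AMOS,I}, and Eq.~\eqref{square} is the power
series form of $\cot'=-1-\cot^2$, which is also used in \cite{L}.

\medskip
\noindent{\bf Notation:}
Inner products are linear in the second argument. We fix a real $\nu\ne0$
and put $\lambda=\nu^2$. The regularization parameter is $\eps>0$, and
$t=\ee{-\eps}$. All references to \cite{L} are to the version of
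February 2001.

\section{Anyons at finite temperature}

\subsection{Representations and normal ordering}

Let $\cF$ be the Fock space of two commuting families $\hr_A(n),R_A$
($A=1,2$, $n\in\Z$), with $R_A$ unitary and
\[
[\hr_A(m),\hr_A(n)]=m\delta_{m,-n},\qquad
[\hr_A(n),R_A]=\delta_{n,0}R_A,\qquad \hr_A(n)^*=\hr_A(-n).
\]
The vacuum satisfies $\hr_A(n)\Omega=0$ for $n\ge0$, and the vectors
$R_1^{w_1}R_2^{w_2}\Omega$ are orthonormal. Let $\cD$ be the dense
subspace generated algebraically from $\Omega$. Put $R=R_1$,
$Q=\hr(0)=\hr_1(0)$ and
\[
\hr(n)=c_n\hr_1(n)+s_n\hr_2(-n)\qquad(n\neq0),
\]
where $|c_n|^2-|s_n|^2=1$, $c_{-n}=\overline{c_n}$ and
$s_{-n}=\overline{s_n}$. We assume only that $s_n=O(\ee{\delta|n|})$ for
every $\delta>0$, which is necessary for the potential below to be defined
for all $\eps>0$. The \emph{elliptic case} is\footnote{Ref.~\cite{L}
takes $q^2$ real, but $|c_1|^2-|s_1|^2=1$ excludes $q^2<0$.}
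\begin{equation}\label{ell}
c_n=(1-q^{2|n|})^{-1/2},\qquad s_n=q^{|n|}c_n,\qquad 0\le q<1 .
\end{equation}

For $n\ne0$ write $\hr(n)=a_n^++a_n^-$, where $a_n^+$ is the summand which
is a creation operator and $a_n^-$ the one which is an annihilation
operator. Put $a_0^\pm=\nu Q/2$. Then the $a_n^+$ commute with each other,
$(a_n^+)^*=a_{-n}^-$, $a_n^-\Omega=0$, and
\begin{equation}\label{p}
[a_n^-,a_m^+]=np_n\delta_{m,-n},\qquad p_n=\chi_n+\sigma_n .
\end{equation}
Here $\chi_n=1,\frac12,0$ for $n>0$, $n=0$, $n<0$ respectively, and
$\sigma_n=\sgn(n)|s_n|^2$ with $\sigma_0=0$. Thus the representation
enters only through the \emph{odd} sequence $\sigma_n$.

We work on the following domain. Let $\cE\supset\cD$ be the span of the
vectors $B_1\cdots B_k\ee{B_0}R_1^{w_1}R_2^{w_2}\Omega$, where each $B_i$
has the form $B=\sum_{A,\,n>0}\gamma_{A,n}\hr_A(-n)$ with exponentially
decaying coefficients. On such a vector, $\hr_A(n)$ with $n>0$ acts as the
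derivation $B\mapsto n\gamma_{A,n}$. So each vector of $\cE$ lies in a
finite dimensional subspace of $\cE$ which is invariant under the
$\hr_A(n)$, $n\geq0$, and on which their norms decay exponentially. In
particular $B$, $B^*$, $\ee{B}$ and $\ee{B^*}$ preserve $\cE$. By an
\emph{operator} we mean one which, together with its adjoint, preserves
$\cE$. Sesquilinear forms on $\cE$ can be multiplied by operators on both
sides. All identities and derivatives are meant for matrix elements
between vectors of $\cE$.

Introduce commuting variables $u_n$, $n\in\Z$, and let them act on forms
$X$ by
\[
u_n\bullet X=a_n^+X+Xa_n^- .
\]
These actions commute, so $G\bullet X$ is defined for polynomials $G(u)$.
We allow infinitely many terms, provided that the degree and the
coefficients are bounded. The exponential decay just noted makes all
matrix elements absolutely convergent. Clearly
\begin{equation}\label{vac}
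(G\bullet X)\Omega=G(a^+)X\Omega,\qquad
\pr{\Omega}{(G\bullet X)\Omega}=G(0)\pr{\Omega}{X\Omega}.
\end{equation}

We say that an operator $U$ has \emph{shift} $f$, where $f=(f_n)_{n\in\Z}$
decays exponentially, if
\[
[a_n^-,U]=p_nf_nU,\qquad [a_n^+,U]=p_{-n}f_nU\qquad(n\in\Z).
\]
The shift of a product is the sum of the shifts.

\begin{Lem}\label{shift}
If $U$ has shift $f$ and $U'$ has shift $g$, then
\[
U\,(G(u)\bullet X)\,U'=G(u+v)\bullet(UXU'),\qquad v_n=p_ng_n-p_{-n}f_n .
\]
\end{Lem}

\begin{proof}
We have $Ua_n^+=(a_n^+-p_{-n}f_n)U$ and $a_n^-U'=U'(a_n^-+p_ng_n)$. This
proves the claim for $G=u_n$ and all $X$. Iterate, and sum over monomials.
\end{proof}

\subsection{Anyons}

\noindent{\bf Definition:} {\it For real $x$ and $\mu=\pm1$ let
\[
\phi^\mu_\eps(x)=\ee{-\ii\mu\lambda Qx/2}R^\mu\ee{-\ii\mu\lambda Qx/2}\,
\ee{-\ii\mu\nu K^+_\eps(x)}\ee{-\ii\mu\nu K^-_\eps(x)},\qquad
K^\pm_\eps(x)=\sum_{n\ne0}\frac{t^{|n|}\ee{\ii nx}}{\ii n}\,a_n^\pm .
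\]
We write $\phi_\eps=\phi^1_\eps$ and
$\Phi^N_\eps(\vx)=\phi_\eps(x_1)\cdots\phi_\eps(x_N)$.}

\medskip
These are the anyons of \cite{L}, and
$\phi^\mu_\eps(x)^*=\phi^{-\mu}_\eps(x)$. For $X=\id$ or $X=\phi_\eps(x)$,
the form $G\bullet X$ is the normal ordered product of $G$ and $X$ in the
sense of \cite{L}, with $u_0$ standing for $\nu Q$ and $u_n$ for $\hr(n)$,
$n\neq0$.

By Eq.~\eqref{p} and $[Q,R]=R$,
\begin{equation}\label{f}
\phi^\mu_\eps(x)\quad\text{has shift}\quad f_n=\mu\nu t^{|n|}\ee{-\ii nx}.
\end{equation}
Differentiating the definition with respect to $x$ gives
\begin{equation}\label{der}
\phi_\eps'=-\ii\nu\varrho\bullet\phi_\eps,\qquad
-\phi_\eps''=(\nu^2\varrho^2+\ii\nu\varrho')\bullet\phi_\eps,\qquad
\varrho(x):=\sum_{n\in\Z}t^{|n|}\ee{\ii nx}u_n .
\end{equation}
We also need the functions
\begin{equation}\label{CV}
C_\eps(r)=\sum_{n\ne0}\frac{p_n}{n}\,t^{|n|}\ee{\ii nr},\qquad
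V_\eps(r)=C_\eps''(r)=-\sum_{n\in\Z}np_nt^{|n|}\ee{\ii nr},
\end{equation}
and $b_\eps(r)=\ee{-\ii r/2-C_\eps(r)}$, whose powers are defined by this
exponent. With $w=\sum_j\mu_j$ we have
\begin{multline}\label{state}
\phi^{\mu_1}_{\eps_1}(x_1)\cdots\phi^{\mu_M}_{\eps_M}(x_M)\Omega
=\prod_{j<k}b_{\eps_j+\eps_k}(x_j-x_k)^{\lambda\mu_j\mu_k}\\
\times\exp\Bigl(-\ii\sum_j\mu_j\bigl[\tfrac12\lambda wx_j
+\nu K^+_{\eps_j}(x_j)\bigr]\Bigr)R^w\Omega .
\end{multline}
To see this, move the $K^-$ to the right using
$[K^-_\eps(x),K^+_{\eps'}(y)]=C_{\eps+\eps'}(x-y)$, and note that the
factors containing $Q$ in the $j$-th anyon give the phase
$\exp(-\frac{\ii}{2}\lambda\mu_jx_j[w+\sum_{k>j}\mu_k-\sum_{k<j}\mu_k])$.

\section{Second quantization}

Put
\[
P(u)=\frac13\sum_{l+m+n=0}u_lu_mu_n,\qquad W=P\bullet\id,\qquad
\cC=\sum_{A=1,2}\sum_{n\ge1}n\,\hr_A(-n)\hr_A(n),
\]
and, with $d_{mn}=t^{|m-n|}-t^{m+n}$,
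\begin{align}
\kappa_\eps&=\frac1{12}-2\sum_{n\ge1}n\sigma_nt^{2n}
-2\sum_{m,n\ge1}d_{mn}\sigma_m\sigma_nt^{m+n},\label{kappa}\\
\cR_\eps(x)&=\frac{2\nu}{\eps}\sum_{m,n\ge1}d_{mn}
\Bigl[\ee{\ii(n-m)x}u_{-m}u_n
-\nu\sigma_mt^m\bigl(\ee{\ii nx}u_n-\ee{-\ii nx}u_{-n}\bigr)\Bigr].
\label{R}
\end{align}
The Hamiltonian is the symmetric form
\begin{equation}\label{H}
\cH_\eps=\nu W+(1-\nu^2)\cC-\nu^4\kappa_\eps Q .
\end{equation}

\begin{Prop}\label{main}
{\rm(a)} For all $N\ge1$ and $\eps>0$,
\begin{equation}\label{sq1}
[\cH_\eps,\Phi^N_\eps(\vx)]\Omega
=H^{2\eps}_N\Phi^N_\eps(\vx)\Omega+\eps\nu\Psi^N_\eps(\vx)\Omega,
\end{equation}
where $H_N^\eps$ is the operator \eqref{eCS} with $V_\eps$ in place of
$V$, and
\[
\Psi^N_\eps(\vx)=\sum_{j=1}^N\phi_\eps(x_1)\cdots
\bigl(\cR_\eps(x_j)\bullet\phi_\eps(x_j)\bigr)\cdots\phi_\eps(x_N).
\]
{\rm(b)} In the elliptic case,
\begin{equation}\label{Vell}
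V_\eps(r)=-\frac{\partial^2}{\partial r^2}\log\Bigl(
\sin\tfrac12(r+\ii\eps)\prod_{m\ge1}(1-2q^{2m}t\cos r+q^{4m}t^2)\Bigr),
\end{equation}
and for all $\eps,\eps'>0$,
\begin{equation}\label{sq2}
\pr{\Omega}{[\cH_\eps,\Phi^N_\eps(\vx)^*\Phi^N_{\eps'}(\vy)]\Omega}=0 .
\end{equation}
\end{Prop}

\begin{Rem}
Eq.~\eqref{H} is the Hamiltonian of \cite{L}, where $\kappa_\eps$ is
called $c_\eps$. Indeed, let $W^3$ and $W^2$ be the normal ordered forms
of $P(\hr)$ and $\frac12\sum_n\hr(-n)\hr(n)$, with zero mode $Q$.
Expanding in $\nu Q=Q+(\nu-1)Q$ gives
$W=W^3+2(\nu-1)W^2Q+\frac13(\nu-1)^2(\nu+2)Q^3$.
\end{Rem}

\begin{Rem}\label{slip1}
The formula for $\cR_\eps$ printed in \cite{L} has the opposite overall
sign, and its quadratic term has the factor $t^m$ in place of
$\ee{\ii(n-m)x}$. The change is necessary. For example, take $s_n=0$,
$N=2$ and $x_1=x_2=0$. The coefficient of $\hr(-1)R^2\Omega$ in
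$\eps\nu\Psi^2_\eps\Omega$ is $2\nu^3t\,b_{2\eps}(0)^\lambda$ by
Eq.~\eqref{R}, while the printed formula gives
$-2\nu^3t^2b_{2\eps}(0)^\lambda$.
\end{Rem}

\noindent{\it Proof of Proposition~\ref{main}:}
If $U$ has shift $f$, then Lemma~\ref{shift}, applied to $WU$ and to $UW$,
gives
\begin{equation}\label{cubes}
[W,U]=\bigl(P(u_n+p_nf_n)-P(u_n-p_{-n}f_n)\bigr)\bullet U .
\end{equation}
Both parts of the proposition come from this formula. We first evaluate it
for one anyon.

\begin{Lem}\label{one}
\[
[\nu W-\nu^4\kappa_\eps Q,\phi_\eps]
=-\phi_\eps''+\bigl(\ii\nu(\nu^2-1)\varrho'+\eps\nu\cR_\eps\bigr)
\bullet\phi_\eps .
\]
\end{Lem}

\begin{proof}
Take $f_n=\nu t^{|n|}\ee{-\ii nx}$ and introduce the variables
\[
\xi_n=\ee{\ii nx}u_n+\nu\sigma_nt^{|n|}.
\]
Since $\sigma_n$ is odd,
\[
\ee{\ii nx}(u_n+p_nf_n)=\xi_n+\nu\chi_nt^{|n|},\qquad
\ee{\ii nx}(u_n-p_{-n}f_n)=\xi_n-\nu\chi_{-n}t^{|n|} .
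\]
The phases $\ee{\ii nx}$ cancel in $P$. So the polynomial in
Eq.~\eqref{cubes} is
\[
D=\tfrac13\CT\bigl[(\xi+\nu k_+)^3-(\xi-\nu k_-)^3\bigr],\qquad
\xi=\sum_{n\in\Z}\xi_nz^n,\quad k_\pm=\frac12+\sum_{n\ge1}t^nz^{\pm n},
\]
where $\CT$ takes the coefficient of $z^0$. We have
\[
k_++k_-=\sum_{n\in\Z}t^{|n|}z^n,\qquad
k_+^2-k_-^2=\sum_{n\in\Z}nt^{|n|}z^n,\qquad \CT k_\pm^3=\frac18,
\]
the second by Eq.~\eqref{square}. Expanding the cubes gives
\[
D=\nu\sum_{m,n\in\Z}t^{|m+n|}\xi_m\xi_n
-\nu^2\sum_{n\in\Z}nt^{|n|}\xi_n+\frac{\nu^3}{12}.
\]
As $|m+n|=|m|+|n|$ unless $m$ and $n$ have opposite signs, the double sum
equals $(\sum_nt^{|n|}\xi_n)^2+2\sum_{m,n\ge1}d_{mn}\xi_{-m}\xi_n$.
Now insert the definition of $\xi_n$, using $\sigma_{-n}=-\sigma_n$ and
$d_{mn}=d_{nm}$:
\begin{gather*}
\sum_{n\in\Z}t^{|n|}\xi_n=\varrho,\qquad
\sum_{n\in\Z}nt^{|n|}\xi_n=-\ii\varrho'+2\nu\sum_{n\ge1}n\sigma_nt^{2n},\\
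2\nu\sum_{m,n\ge1}d_{mn}\xi_{-m}\xi_n
=\eps\cR_\eps-2\nu^3\sum_{m,n\ge1}d_{mn}\sigma_m\sigma_nt^{m+n}.
\end{gather*}
Hence $D=\nu\varrho^2+\ii\nu^2\varrho'+\nu^3\kappa_\eps+\eps\cR_\eps$.
The lemma follows from Eq.~\eqref{der} and $[Q,\phi_\eps]=\phi_\eps$.
\end{proof}

\noindent{\it Part (a).}
Write $\Phi=\Phi^N_\eps(\vx)=U_j\phi_\eps(x_j)U_j'$. The Leibniz rule and
Lemma~\ref{one} give
\begin{equation}\label{leib}
[\nu W-\nu^4\kappa_\eps Q,\Phi]
=-\sum_j\frac{\partial^2\Phi}{\partial x_j^2}+\eps\nu\Psi^N_\eps
+\ii\nu(\nu^2-1)\sum_jT_j,
\end{equation}
where $T_j=U_j\bigl(\varrho'(x_j)\bullet\phi_\eps(x_j)\bigr)U_j'$.
Apply Lemma~\ref{shift} to $T_j$, with
\[
\varrho'(x_j)=\sum_n\ii nt^{|n|}\ee{\ii nx_j}u_n,\qquad
v_n=\nu t^{|n|}\Bigl(p_n\sum_{k>j}\ee{-\ii nx_k}
-p_{-n}\sum_{k<j}\ee{-\ii nx_k}\Bigr).
\]
By Eqs.~\eqref{vac} and \eqref{CV}, the result is
\begin{equation}\label{T}
T_j\Omega=\Bigl((K^+_\eps)''(x_j)-\ii\nu\sum_{k>j}V_{2\eps}(x_j-x_k)
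-\ii\nu\sum_{k<j}V_{2\eps}(x_k-x_j)\Bigr)\Phi\Omega .
\end{equation}
Next, $[\cC,a_n^+]=n^2a_n^+$ implies $[\cC,K^+_\eps]=-(K^+_\eps)''$. Since
$\cC$ annihilates $\Omega$ and $R^N\Omega$, Eq.~\eqref{state} gives
\begin{equation}\label{C}
[\cC,\Phi]\Omega=\ii\nu\sum_j(K^+_\eps)''(x_j)\,\Phi\Omega .
\end{equation}
Apply Eq.~\eqref{leib} to $\Omega$, insert Eq.~\eqref{T}, and add
$1-\nu^2$ times Eq.~\eqref{C}. The terms with $K^+_\eps$ cancel, and the
potentials add up to $2\nu^2(\nu^2-1)\sum_{j<k}V_{2\eps}(x_j-x_k)$. This
is Eq.~\eqref{sq1}.

\medskip
\noindent{\it Part (b).}
Eq.~\eqref{Vell} is checked in Appendix~A. By Eq.~\eqref{f}, the operator
$U=\Phi^N_\eps(\vx)^*\Phi^N_{\eps'}(\vy)$ has a shift $f$ with $f_0=0$.
The symmetric operators $\cC$ and $Q$ annihilate $\Omega$, so they do not
contribute to Eq.~\eqref{sq2}. By Eqs.~\eqref{cubes} and \eqref{vac},
\[
\pr{\Omega}{[W,U]\Omega}=\frac13\pr{\Omega}{U\Omega}
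\sum_{l+m+n=0}\bigl(p_lp_mp_n+p_{-l}p_{-m}p_{-n}\bigr)f_lf_mf_n .
\]
Terms with a zero index vanish. The bracket is unchanged by permuting the
indices or reversing all their signs, so it suffices to evaluate it for
$l,m>0$. Eq.~\eqref{ell} gives $p_{-k}=-q^{2k}p_k$ for $k>0$. The bracket
is therefore $(-q^{2(l+m)}+q^{2l}q^{2m})p_lp_mp_{l+m}=0$. \qed

\section{The identity for the correlation function}

By Eq.~\eqref{state}, the correlation function
$F^{\eps,\eps'}_N=\pr{\Omega}{\Phi^N_\eps(\vx)^*\Phi^N_{\eps'}(\vy)\Omega}$
equals
\[
F^{\eps,\eps'}_N(\vx;\vy)=
\frac{\prod_{j<k}b_{2\eps}(x_k-x_j)^\lambda\,b_{2\eps'}(y_j-y_k)^\lambda}
{\prod_{j,k}b_{\eps+\eps'}(x_j-y_k)^\lambda}.
\]

\begin{Prop}\label{kernel}
In the elliptic case,
\begin{equation}\label{rem}
\begin{split}
\Bigl[\overline{H^{2\eps}_N(\vx)}-H^{2\eps'}_N(\vy)\Bigr]F^{\eps,\eps'}_N
={}&\eps'\nu\pr{\Omega}{\Phi^N_\eps(\vx)^*\Psi^N_{\eps'}(\vy)\Omega}
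-\eps\nu\pr{\Omega}{\Psi^N_\eps(\vx)^*\Phi^N_{\eps'}(\vy)\Omega}\\
&+N\nu^4(\kappa_{\eps'}-\kappa_\eps)F^{\eps,\eps'}_N .
\end{split}
\end{equation}
The right side tends to zero as $\eps,\eps'\downarrow0$ at every
non-singular point, that is, whenever the $2N$ positions are distinct
modulo $2\pi$.
\end{Prop}

\begin{Rem}\label{slip2}
Apart from the sign already met in Remark~\ref{slip1}, the formula printed
in \cite{L} omits the factors $\nu$ and the last term. That term is due to
the dependence of the Hamiltonian on $\eps$.
\end{Rem}

\begin{Rem}
By Appendix~A, the limit $\eps,\eps'\downarrow0$ commutes with the
derivatives at non-singular points. We obtain
\begin{equation}\label{lim}
[H_N(\vx)-H_N(\vy)]F_N=0,\qquad
F_N=\frac{\prod_{j<k}\theta(x_k-x_j)^\lambda\,\theta(y_j-y_k)^\lambda}
{\prod_{j,k}\theta(x_j-y_k)^\lambda}.
\end{equation}
After division by $F_N$ this is an identity between meromorphic functions.
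So it holds for complex arguments and for every branch of $F_N$.
\end{Rem}

\noindent{\it Proof of Proposition~\ref{kernel}:}
Put $X=\Phi^N_\eps(\vx)$ and $Y=\Phi^N_{\eps'}(\vy)$. Since $\cH_\eps$ is
symmetric, Eq.~\eqref{sq2} says that
\[
\overline{\pr{Y\Omega}{[\cH_\eps,X]\Omega}}
=\pr{X\Omega}{[\cH_\eps,Y]\Omega}.
\]
Insert $[\cH_\eps,Y]=[\cH_{\eps'},Y]+N\nu^4(\kappa_{\eps'}-\kappa_\eps)Y$
and use Eq.~\eqref{sq1} on both sides. This gives Eq.~\eqref{rem}. Its
last term tends to zero, because $F_N^{\eps,\eps'}$ converges and
$\kappa_\eps\to\frac1{12}-2\sum_{n\geq1}n\sigma_n$ by dominated
convergence. The other two terms tend to zero by the following lemma with
$\eta=\Omega$, applied to the first term and to the complex conjugate of
the second. \qed

\begin{Lem}\label{small}
Assume $\sum_{n\ge1}n\sigma_n<\infty$. Let $U$ and $U'$ be products of
anyons $\phi^{\pm1}$, each with its own regularization parameter. Fix the
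positions of all factors of $U\phi_\eps(x)U'$, distinct modulo $2\pi$.
Then for each $\eta\in\cD$,
\[
\pr{\eta}{U\bigl(\cR_\eps(x)\bullet\phi_\eps(x)\bigr)U'\Omega}
\]
is bounded uniformly in all the regularization parameters.
\end{Lem}

\noindent{\it (Proof in Appendix~B.)} Under the same assumptions, the
lemma shows that the last term of Eq.~\eqref{sq1} is $O(\eps)$ when tested
against $\cD$.

\section{Conclusion}

We close by deriving the Fourier transform of Eq.~\eqref{lim}, which is
announced in the last section of \cite{L} and is the basis of the solution
of the eCS model in \cite{L2}. The argument follows those papers. We stay
in the elliptic case. For $\vn\in\Z^N$ and $x_j$ distinct modulo $2\pi$,
put $\Delta(\vx)=\prod_{j<k}\theta(x_k-x_j)^\lambda$ and
\begin{gather*}
\hat F(\vx;\vn)=\Delta(\vx)\lim_{\eps\downarrow0}
\int_{[-\pi,\pi]^N}\frac{d^N\vy}{(2\pi)^N}\,
\ee{\ii\vn\cdot\vy}S_\eps(\vx;\vy),\\
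S_\eps(\vx;\vy)=\prod_{j<k}\ee{-\lambda C_{2\eps}(y_j-y_k)}
\prod_{j,k}\ee{\lambda C_\eps(y_j-x_k)} .
\end{gather*}

\begin{Cor}
With $\tilde n_j=n_j+\frac12\lambda(N+1-2j)$ and the standard basis
$\mathbf e_j$ of $\Z^N$,
\[
H_N\hat F(\vx;\vn)=\sum_j\tilde n_j^2\,\hat F(\vx;\vn)
-2\lambda(\lambda-1)\sum_{j<k}\sum_{m\ne0}mp_m\,
\hat F\bigl(\vx;\vn+m(\mathbf e_j-\mathbf e_k)\bigr).
\]
\end{Cor}

\begin{proof}
The series \eqref{CV} converge for $-\eps<\operatorname{Im}r<\beta+\eps$.
We may therefore move the contours to
$\operatorname{Im}y_j=(N+1-j)\delta$, where $0<N\delta<\beta$, and then
set $\eps=0$. Up to a constant, the function
\[
\Delta(\vx)\,\ee{-\ii\lambda\sum_j(N+1-2j)y_j/2}S_0(\vx;\vy)
\]
is a branch of $\ee{\ii\lambda N\sum_j(x_j-y_j)/2}F_N$. It is annihilated
by $H_N(\vx)-H_N(\vy)$, by Eq.~\eqref{lim} and
$\sum_j(\partial_{x_j}+\partial_{y_j})F_N=0$. Multiply this equation by
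$\ee{\ii\tilde\vn\cdot\vy}$, which makes it periodic in $\vy$, and
integrate. Integration by parts gives the first term on the right, and the
series \eqref{CV} for $V(y_j-y_k)$ gives the second.
\end{proof}

\section*{Appendix A: The regularized potential}

In the elliptic case $\sigma_n=\sum_{m\ge1}q^{2mn}$ for $n>0$. Summing the
logarithmic series in Eq.~\eqref{CV} gives
\[
C_\eps(r)=-\log(1-t\ee{\ii r})-\sum_{m\ge1}
\bigl[\log(1-q^{2m}t\ee{\ii r})+\log(1-q^{2m}t\ee{-\ii r})\bigr].
\]
Hence
\[
b_\eps(r)=-2\ii\,\ee{-\eps/2}\sin\tfrac12(r+\ii\eps)
\prod_{m\ge1}(1-2q^{2m}t\cos r+q^{4m}t^2),
\]
and $V_\eps=-(\log b_\eps)''$ is Eq.~\eqref{Vell}. These formulas also
show that, for real $r\notin2\pi\Z$, the function $C_\eps$ converges
locally uniformly with all derivatives as $\eps\downarrow0$, and that
$b_0=-2\ii\theta$ and $V_0=V$.

\section*{Appendix B: Proof of Lemma~\ref{small}}

Let $f,g$ be the shifts of $U,U'$, and put $Y=U\phi_\eps(x)U'$. By
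Lemma~\ref{shift} and Eq.~\eqref{vac}, we must bound
$\pr{\eta}{G(a^+)Y\Omega}$, where $G$ is obtained from $\cR_\eps(x)$ by
the substitution $u\to u+v$, with
\[
v_n=g_n+\sigma_n(f_n+g_n),\qquad
v_{-n}=-f_{-n}-\sigma_n(f_{-n}+g_{-n})\qquad(n\ge1).
\]
Since $\eta\in\cD$, only a fixed finite set of monomials of $G$
contributes. Their matrix elements are bounded by Eq.~\eqref{state},
because $C_\eps(r)=-\log(1-t\ee{\ii r})+O(1)$ is bounded in $\eps$ for
$r\notin2\pi\Z$. So it suffices to bound each coefficient of $G$.

Call a sequence $(\alpha_m)_{m\ge1}$ \emph{short} if $\sum_m m|\alpha_m|$
is uniformly bounded. By Eq.~\eqref{f}, $\ee{-\ii mx}v_{-m}$ is a short
sequence plus terms $\pm\nu\zeta^m$, one for each factor of $U$. Likewise
$\ee{\ii nx}v_n$ is a short sequence plus terms $\pm\nu z^n$, one for each
factor of $U'$. Here
\[
\zeta=\ee{\ii(x'-x)-\eps'},\qquad z=\ee{\ii(x-x'')-\eps''},
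\]
where $(x',\eps')$ and $(x'',\eps'')$ are the parameters of those factors.
As $x,x',x''$ are distinct, $t\zeta$, $tz$ and $\zeta z$ stay away from
$1$.

By Eq.~\eqref{R}, each coefficient of $G$ is a fixed finite linear
combination of sums $\eps^{-1}\sum d_{mn}\alpha_m\beta_n$, where $\alpha$
is short or $\alpha_m=\zeta^m$, and $\beta$ is short or $\beta_n=z^n$.
From $d_{mn}=(1-t^2)\sum_{k=1}^{\min(m,n)}t^{m-k}t^{n-k}$ we get
\[
\frac1\eps\sum_{m,n\ge1}d_{mn}\alpha_m\beta_n
=\frac{1-t^2}{\eps}\sum_{k\ge1}\tilde\alpha_k\tilde\beta_k,\qquad
\tilde\alpha_k=\sum_{m\ge k}t^{m-k}\alpha_m,
\]
and $(1-t^2)/\eps\le2$. If $\alpha$ is short, then
$\sum_k|\tilde\alpha_k|\le\sum_m m|\alpha_m|$. If $\alpha_m=\zeta^m$, then
$\tilde\alpha_k=\zeta^k/(1-t\zeta)$ is uniformly bounded. The same holds
for $\beta$, so the sum over $k$ is bounded when at least one sequence is
short. In the remaining case it equals
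$\zeta z/[(1-\zeta z)(1-t\zeta)(1-tz)]$, which is bounded too. \qed

\begin{thebibliography}{9}

\bibitem{L} E.~Langmann, \emph{Second quantization of the elliptic
Calogero-Sutherland model}, arXiv:math-ph/0102005 (February 2001);
published in Commun.\ Math.\ Phys.\ {\bf 247} (2004).

\bibitem{L0} E.~Langmann, \emph{Anyons and the elliptic
Calogero-Sutherland model}, arXiv:math-ph/0007036.

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi,
\emph{Collective fields, Calogero-Sutherland model and generalized matrix
models}, arXiv:hep-th/9411053.

\bibitem{I} S.~Iso, \emph{Anyon basis of $c=1$ conformal field theory},
arXiv:hep-th/9411051.

\bibitem{CL} A.~L.~Carey and E.~Langmann, \emph{Loop groups, anyons and
the Calogero-Sutherland model}, arXiv:math-ph/9805010.

\bibitem{BLL} B.~K.~Berntson, E.~Langmann and J.~Lenells, \emph{Conformal
field theory, solitons, and elliptic Calogero--Sutherland models},
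arXiv:2302.11658.

\bibitem{L2} E.~Langmann, \emph{Explicit solution of the (quantum)
elliptic Calogero-Sutherland model}, Ann.\ Henri Poincar\'e {\bf 15}
(2014), 755--791; arXiv:math-ph/0401029.

\bibitem{L3} E.~Langmann, \emph{Remarkable identities related to the
(quantum) elliptic Calogero-Sutherland model}, arXiv:math-ph/0406061.

\bibitem{L4} E.~Langmann, \emph{Source identity and kernel functions for
elliptic Calogero-Sutherland type systems}, arXiv:1003.0857.

\end{thebibliography}

\end{document}
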